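\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fin}{\hfill$\blacksquare$}

\begin{document}

\begin{center}
{\Large\sc A short proof of the large and moderate deviations\\[0.2cm]
principles for multivariate kernel regression}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract:} Mokkadem, Pelletier and Thiam established pointwise large
deviations bounds for the multivariate Nadaraya-Watson estimator, together with
a moderate deviations principle and the semi-recursive analogues of both
results. We derive these four theorems from one exact formula for the
log-Laplace transform of a single observation, whose limit is given by dominated
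convergence. The proof needs no truncation and no exponential approximation, and
it assumes no result from large deviations theory. Several of the original
hypotheses are removed. In particular, the large deviations bounds for the
semi-recursive estimator are extended from power bandwidths to regularly varying
ones.
\end{quote}

\noindent{\bf AMS Subj. Classification:} 62G08, 60F10\\
{\bf Key words and phrases:} Kernel regression; Semi-recursive estimator; Large
deviations; Moderate deviations; Log-Laplace transform

\section{Introduction}

Let $(X_i,Y_i)$, $i\geq1$, be independent copies of a random vector $(X,Y)$ of
$\R^d\times\R^q$ which has a density $f$, the vector $Y$ being integrable. Put
$g(t)=\int f(t,y)dy$ and $m(t)=\int yf(t,y)dy$, so that $r=m/g$ is the
regression function. We give a short proof of the theorems of Mokkadem,
Pelletier and Thiam \cite{MPT} on the deviations of two kernel estimators of $r$
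at a fixed point $x$.

The terminology is the usual one. A rate function is a lower semicontinuous map
$I:\R^k\to[0,\infty]$; it is good when the sets $\{I\leq\alpha\}$,
$\alpha\in\R$, are compact. Given $\nu_n\to\infty$, random vectors $W_n$ obey a
large deviations principle (LDP) with speed $(\nu_n)$ and rate function $I$
when, for $U$ open and $V$ closed,
\[
\liminf_{n\to\infty}\nu_n^{-1}\log\PP[W_n\in U]\geq-\inf_UI,\qquad
\limsup_{n\to\infty}\nu_n^{-1}\log\PP[W_n\in V]\leq-\inf_VI .
\]
An LDP for $(v_nW_n)$, with $v_n\to\infty$, is called a moderate deviations
principle (MDP) for $(W_n)$.

Take a kernel $K$ and positive bandwidths such that
\begin{equation}\label{band}
h_n\to0\quad\mbox{and}\quad nh_n^d\to\infty .
\end{equation}
The estimator of Nadaraya \cite{Nad} and Watson \cite{Wat} is
$r_n(x)=m_n(x)/g_n(x)$, where
\[
Z_n=\big(m_n(x),g_n(x)\big)
=\frac1{nh_n^d}\sum_{i=1}^nK\Big(\frac{x-X_i}{h_n}\Big)(Y_i,1),
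\]
with the convention $r_n(x)=0$ when $g_n(x)=0$. Its large deviations in
dimension one are due to Louani \cite{Lou} and were sharpened by Joutard
\cite{Jou}. Worms \cite{Wor} proved an MDP when the noise is additive and
independent of $X$. The main theorem of \cite{MPT}, Theorem \ref{ldp} below,
covers all dimensions and allows kernels of variable sign and unbounded support.

The same paper treats the semi-recursive estimator (see Devroye and Wagner
\cite{DW}). This is the quotient $\tilde r_n(x)=\tilde m_n(x)/\tilde g_n(x)$,
with the same convention, where
\[
\tilde Z_n=\big(\tilde m_n(x),\tilde g_n(x)\big)
=\frac1n\sum_{i=1}^n\frac1{h_i^d}K\Big(\frac{x-X_i}{h_i}\Big)(Y_i,1).
\]
Later work has dealt with other settings. Cherfi \cite{Che} and Louani and Ould
Maouloud \cite{LOM} consider a functional covariate, a real response and a
kernel which is differentiable on its compact support. Slaoui \cite{Sla} applies
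computations like those of \cite{MPT} to a stochastic approximation estimator.
We know of no proof of the theorems of \cite{MPT}, in their full generality,
other than the original one.

That proof obtains an LDP for the pair $Z_n$ from the G\"artner-Ellis theorem
and then passes to the quotient. We keep this plan. Most of the work in
\cite{MPT} goes into finding limits of log-Laplace transforms, and it is done
four times, once for each theorem. Each time the logarithm is expanded, the
intermediate point is controlled by Jensen's inequality, and several remainders
are estimated, after a truncation in the case of large deviations. The two MDPs
also require an exponential approximation, which relies on results for density
estimators proved in two other papers. We replace these steps by three
observations.

\begin{itemize}
\item The normalized log-Laplace transform $L_h$ of one observation is exactly
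$h^{-d}\log(1+h^d\psi_h)$, where $\psi_h$ is the double integral \eqref{psih}.
If the response is integrated first, the inner integral converges by hypothesis
and is bounded by a multiple of $|K|$. The limit needed for Theorem \ref{ldp} is
thus a single application of dominated convergence.
\item No second transform has to be computed. That of $\tilde Z_n$ is an exact
average of rescaled functions $L_h$. Since the derivatives of $L_h$ are bounded,
the Hessians converge along with the transforms, and this settles the moderate
regime. The idea of reading Gaussian behaviour from the regularity of such
transforms near the origin is found in Bryc \cite{Bry} and Wu \cite{Wu}.
\item The error $v_n(r_n(x)-r(x))$ is itself a quotient, that of
$v_n(m_n(x)-r(x)g_n(x))$ by $g_n(x)$. When only the numerator is rescaled, the
lemma on quotients used for Theorem \ref{ldp} also gives the MDP. Hence neither
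an exponential approximation nor the general delta method of Gao and Zhao
\cite{GZ} is needed.
\end{itemize}

We also prove the case of the G\"artner-Ellis theorem that we use, so that
Theorem \ref{ldp} rests only on calculus, dominated convergence and Markov's
inequality. Section 2 contains the statements, numbered as in the arXiv version
of \cite{MPT}, and Section 3 the proofs.

\section{Assumptions and Main Results}

Our notation is as follows.
\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Euclidean scalar
product and norm, $\vec0$ is the origin of $\R^q$, and $\lambda$ denotes
Lebesgue measure.
\item We write $\bar y=(y,1)$ for $y\in\R^q$, and $w=(u,v)$ for a point of
$\R^q\times\R$. Thus $\langle w,\bar y\rangle=\langle u,y\rangle+v$.
\item The conjugate, or Fenchel-Legendre transform, of a function $F$ is
$z\mapsto\sup_w\{\langle w,z\rangle-F(w)\}$.
\item $C$ is a finite constant whose value may change from line to line.
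\end{itemize}

\subsection{Large and moderate deviations of the Nadaraya-Watson estimator}

Two assumptions are in force throughout the paper.
\begin{description}
\item[(A1)] $K:\R^d\to\R$ is bounded and integrable, with integral $1$.
\item[(A2)] For each $u\in\R^q$, the function
$t\mapsto\int_{\R^q}e^{\langle u,y\rangle}f(t,y)dy$ is bounded on $\R^d$ and
continuous at the point $x$.
\end{description}
Let $I_x$ be the conjugate of
\[
\Psi_x(w)=\int_{\R^d\times\R^q}
\Big(e^{K(z)\langle w,\bar y\rangle}-1\Big)f(x,y)\,dy\,dz,
\]
and put, for $s\in\R^q$,
\begin{equation}\label{J}
J^*(s)=\inf_{t\neq0}I_x(st,t),\qquad
J(s)=\inf_{t\in\R}I_x(st,t)=\min\big\{J^*(s),I_x(\vec0,0)\big\}.
\end{equation}
The vanishing of the denominator is handled by the following condition from
\cite{MPT}.
\begin{description}
\item[(C)] $I_x(\xi,0)\geq I_x(\vec0,0)$ for every $\xi\in\R^q$.
\end{description}

\begin{prop}\label{rate}
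Under (A1), (A2) and (C), the following hold.
\begin{description}
\item[(i)] $J$ is a rate function. The set $\{J\leq\alpha\}$ is compact for
$\alpha<I_x(\vec0,0)$, and is all of $\R^q$ otherwise.
\item[(ii)] When $I_x(\vec0,0)=\infty$, the rate function $J$ is good and equals
$J^*$.
\item[(iii)] $J$ and $J^*$ agree wherever $J^*$ is finite.
\item[(iv)] $\{J\leq\alpha\}=\{J^*\leq\alpha\}$ for $\alpha<I_x(\vec0,0)$.
\end{description}
\end{prop}

\begin{theo}\label{ldp}{\bf (Large deviations of the Nadaraya-Watson estimator)}\\
Under (A1), (A2), (C) and \eqref{band}, all open sets $U$ and closed sets $V$ of
$\R^q$ satisfy
\begin{align*}
\liminf_{n\to\infty}\frac1{nh_n^d}\log\PP[r_n(x)\in U]&\geq-\inf_UJ^*,\\
\limsup_{n\to\infty}\frac1{nh_n^d}\log\PP[r_n(x)\in V]&\leq-\inf_VJ .
\end{align*}
\end{theo}

\begin{cor}\label{pos}
Assume (A1), (A2), \eqref{band} and $K\geq0$. Then (C) holds. If also $g(x)>0$
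and $\lambda(K>0)=\infty$, then $(r_n(x))$ obeys an LDP with speed $(nh_n^d)$
and good rate function $J$.
\end{cor}

The moderate deviations involve a positive sequence $(v_n)$ and three more
assumptions.
\begin{description}
\item[(A3)] $g(x)>0$.
\item[(A4)] $v_n\to\infty$ and $nh_n^d/v_n^2\to\infty$.
\item[(A5)] For some integer $p\geq2$:\\
i) $\int\|z\|^p|K(z)|dz<\infty$, and all moments of $K$ of degrees
$1,\ldots,p-1$ vanish;\\
ii) $v_nh_n^p\to0$;\\
iii) $m$ and $g$ have bounded differentials of order $p$ on $\R^d$.
\end{description}
Let $\Sigma_x$ be the covariance matrix of the density $f(x,\cdot)/g(x)$. It is
finite by (A2), and invertible because a density gives no mass to a hyperplane.
Put
\[
\kappa=\int_{\R^d}K^2(z)dz,\qquad
G_x(s)=\frac{g(x)}{2\kappa}\,s^T\Sigma_x^{-1}s .
\]

\begin{theo}\label{mdp}{\bf (Moderate deviations of the Nadaraya-Watson estimator)}\\
Under (A1)--(A5), the vectors $v_n(r_n(x)-r(x))$ obey an LDP with speed
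$(nh_n^d/v_n^2)$ and good rate function $G_x$.
\end{theo}

\paragraph{Comments.}
\begin{description}
\item[1)] Our assumptions follow from those of \cite{MPT}. There, (A1) also asks
that $K$ tend to $0$ at infinity, and (A3) and (A5) iii) include continuity
conditions at $x$. The vanishing of the moments is written there one variable at
a time, as $\int z_j^kK(z)dz_j=0$, which gives our form by Fubini's theorem.
\item[2)] The condition $g(x)>0$ of Corollary \ref{pos} is implicit in
\cite{MPT}. It cannot be omitted, since $g(x)=0$ gives $J\equiv0$. Theorem
\ref{ldp} does not require it.
\end{description}

\subsection{Large and moderate deviations of the semi-recursive estimator}

Both results on $\tilde r_n$ hold for the same class of bandwidths.
\begin{description}
\item[(R)] $h_n=h(n)$, where the positive function $h$ is regularly varying with
exponent $-a$, and $0<a<1/d$.
\end{description}
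Let $\tilde I_{a,x}$ be the conjugate of
\begin{equation}\label{psitilde}
\tilde\Psi_{a,x}(w)=\int_0^1\tau^{-ad}\,\Psi_x(\tau^{ad}w)\,d\tau .
\end{equation}
Writing $\tilde I_{a,x}$ for $I_x$ in \eqref{J} and in (C) defines the functions
$\tilde J_a^*$ and $\tilde J_a$ and a condition (C').

\begin{prop}\label{rate2}
Let $0<a<1/d$. Under (A1), (A2) and (C'), the conclusions of Proposition
\ref{rate} hold for $\tilde I_{a,x}$, $\tilde J_a^*$ and $\tilde J_a$.
\end{prop}

\begin{theo}\label{ldp2}{\bf (Large deviations of the semi-recursive estimator)}\\
Under (A1), (A2), (C') and (R), all open sets $U$ and closed sets $V$ of $\R^q$
satisfy
\begin{align*}
\liminf_{n\to\infty}\frac1{nh_n^d}\log\PP[\tilde r_n(x)\in U]
&\geq-\inf_U\tilde J_a^*,\\
\limsup_{n\to\infty}\frac1{nh_n^d}\log\PP[\tilde r_n(x)\in V]
&\leq-\inf_V\tilde J_a .
\end{align*}
\end{theo}

\begin{cor}\label{pos2}
Assume (A1), (A2), (R) and $K\geq0$. Then (C') holds. If also $g(x)>0$ and
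$\lambda(K>0)=\infty$, then $(\tilde r_n(x))$ obeys an LDP with speed $(nh_n^d)$
and good rate function $\tilde J_a$.
\end{cor}

\begin{theo}\label{mdp2}{\bf (Moderate deviations of the semi-recursive estimator)}\\
Under (A1)--(A5) and (R), the vectors $v_n(\tilde r_n(x)-r(x))$ obey an LDP with
speed $(nh_n^d/v_n^2)$ and good rate function $(1+ad)G_x$.
\end{theo}

In \cite{MPT}, Theorem \ref{ldp2} is proved for $h_n=cn^{-a}$ only, and under an
additional equicontinuity assumption, called (A'1) there. Theorem \ref{mdp2} is
stated there with the condition $\sup_{i\leq n}h_n/h_i<\infty$, which follows
from \eqref{rv} below.

We use two standard consequences of (R), the uniform convergence theorem and
Potter's bounds \cite[Theorems 1.5.2 and 1.5.6]{BGT}. For every $\tau>0$ and
$\varepsilon>0$,
\begin{equation}\label{rv}
\frac{h_{\lceil n\tau\rceil}}{h_n}\to\tau^{-a},\qquad
\frac1{C}\Big(\frac ni\Big)^{a-\varepsilon}\leq\frac{h_i}{h_n}
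\leq C\Big(\frac ni\Big)^{a+\varepsilon}\quad(1\leq i\leq n),
\end{equation}
where $C$ depends on $\varepsilon$. Potter's bounds are stated for large $i$;
enlarging $C$ covers the finitely many other values. In particular, (R) implies
\eqref{band}.

\section{Proofs}

The four theorems come from three lemmas. Only the first involves the regression
model. For $h>0$ and $w\in\R^{q+1}$, put
\[
L_h(w)=\frac1{h^d}\log\E\exp\Big[K\Big(\frac{x-X}h\Big)\langle w,\bar Y\rangle\Big].
\]

\begin{lem}\label{one}{\bf (One observation)}
Assume (A1) and (A2).
\begin{description}
\item[(i)] $\Psi_x$ and $L_h$ are finite and smooth, and $L_h\to\Psi_x$
pointwise as $h\to0$.
\item[(ii)] Each partial derivative of $L_h(w)$ in $w$, of any order $k\geq1$,
is bounded when $h$ and $w$ stay in bounded sets.
\end{description}
\end{lem}

The second lemma is the everywhere finite case of the theorem of G\"artner
\cite{Gar} and Ellis \cite{Ell}; see \cite[Theorem 2.3.6]{DZ}. The third is the
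quotient argument of \cite{MPT}, in a form which also serves for moderate
deviations.

\begin{lem}\label{ge}{\bf (G\"artner-Ellis)}
Let $W_n$ be random vectors of $\R^k$ and let $\nu_n\to\infty$. Suppose that
$\Gamma_n(w)=\nu_n^{-1}\log\E e^{\nu_n\langle w,W_n\rangle}$ converges pointwise
on $\R^k$ to a finite differentiable function $\Gamma$. Then the conjugate $I$
of $\Gamma$ is a good rate function, and $(W_n)$ obeys an LDP with speed
$(\nu_n)$ and rate function $I$.
\end{lem}

\begin{lem}\label{quot}{\bf (Quotients)}
Let $(A_n,B_n)$ obey an LDP in $\R^q\times\R$ with speed $(\nu_n)$ and a rate
function $I$ such that $I(\xi,0)\geq I(\vec0,0)$ for all $\xi$. Let $Q_n$ be any
random vector which equals $A_n/B_n$ when $B_n\neq0$. Then, for $U$ open and $V$
closed,
\begin{align*}
\liminf_{n\to\infty}\nu_n^{-1}\log\PP[Q_n\in U]&\geq-\inf_{s\in U,\ t\neq0}I(st,t),\\
\limsup_{n\to\infty}\nu_n^{-1}\log\PP[Q_n\in V]&\leq-\inf_{s\in V,\ t\in\R}I(st,t).
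\end{align*}
\end{lem}

We prove the lemmas in Section 3.1, the large deviations in Section 3.2, the
moderate deviations in Section 3.3, and the properties of the rate functions in
Section 3.4. Theorem \ref{ldp} uses neither Lemma \ref{one} (ii) nor the
propositions.

\subsection{Proof of Lemmas \ref{one}, \ref{ge} and \ref{quot}}

\subsubsection{Proof of Lemma \ref{one}}

For $h\geq0$, put
\begin{equation}\label{psih}
\psi_h(w)=\int_{\R^d}\bigg[\int_{\R^q}
\Big(e^{K(z)\langle w,\bar y\rangle}-1\Big)f(x-hz,y)\,dy\bigg]dz,
\end{equation}
so that $\psi_0=\Psi_x$. Let $\|w\|\leq\rho$. As $K$ is bounded, the function
$e^{K(z)\langle w,\bar y\rangle}-1$ and each of its derivatives in $w$ are at
most, in absolute value,
\[
C|K(z)|\,e^{C\|y\|}\leq C|K(z)|\sum_{\sigma\in\{-1,1\}^q}e^{C\langle\sigma,y\rangle},
\]
with $C$ depending on $\rho$ and on the order of the derivative. By (A2), the
integral of the right-hand side against $f(t,y)dy$ is at most $C|K(z)|$,
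uniformly in $t$. Hence $\psi_h$ is smooth, and it and each of its derivatives
are bounded on $\{\|w\|\leq\rho\}$ uniformly in $h$.

For fixed $z$, the bracket in \eqref{psih} is continuous at $h=0$, by (A2)
applied to $K(z)u$ and to $\vec0$. It is dominated by $C|K(z)|$, so
$\psi_h(w)\to\Psi_x(w)$ as $h\to0$. The change of variable $t=x-hz$ gives
\[
L_h=h^{-d}\log\big(1+h^d\psi_h\big),
\]
and (i) follows.

For (ii), note that $\nabla L_h=\nabla\psi_h/(1+h^d\psi_h)$. The denominator is
the expectation in the definition of $L_h$, so it is at least
$\E\exp(-\rho\|K\|_\infty\|\bar Y\|)>0$ for all $h$. The quotient rule and the
bounds on the derivatives of $\psi_h$ now give the claim. \fin

\subsubsection{Proof of Lemma \ref{ge}}

The argument is the classical one, by Markov's inequality and a change of
measure. The tilt is chosen by the quadratic penalization of Moreau \cite{Mor},
which avoids the discussion of exposed points in \cite{DZ}. Let
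$e_1,\ldots,e_k$ be the canonical basis of $\R^k$.

\paragraph{Upper bound.}
Fix $\alpha\in\R$. The open sets $H_w=\{z:\langle w,z\rangle-\Gamma(w)>\alpha\}$
have union $\{I>\alpha\}$, and those with $w=\pm e_j$ cover everything outside a
compact box. Therefore $\{I\leq\alpha\}$ is compact; also $I\geq0$, since
$\Gamma(0)=0$. Moreover, a closed set $V$ with $\inf_VI>\alpha$ is covered by
finitely many $H_w$. By Markov's inequality,
$\PP[W_n\in H_w]\leq e^{-\nu_n(\alpha+o(1))}$ for each $w$. Sum over the cover
and let $\alpha$ increase to $\inf_VI$.

\paragraph{Lower bound.}
Let $U$ be open, let $z\in U$ with $I(z)<\infty$, and let $\varepsilon>0$. The
function $w\mapsto\langle w,z\rangle-\Gamma(w)-\varepsilon\|w\|^2/2$ vanishes at
$0$ and is at most $I(z)-\varepsilon\|w\|^2/2$. So it has a maximizer $w$, and
$\varepsilon\|w\|^2\leq2I(z)$. The point $z'=\nabla\Gamma(w)=z-\varepsilon w$
then satisfies
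\[
\|z'-z\|^2\leq2\varepsilon I(z),\qquad\langle w,z'\rangle-\Gamma(w)\leq I(z).
\]
Fix $\varepsilon$ so small that $z'\in U$, and take $\delta>0$ so small that the
cube $N=z'+(-\delta,\delta)^k$ lies in $U$. For large $n$, let $\PP_n$ be the
probability with density $e^{\nu_n(\langle w,W_n\rangle-\Gamma_n(w))}$ with
respect to $\PP$. For $b=\pm e_j$ and $\eta>0$, Markov's inequality gives
\[
\limsup_{n\to\infty}\nu_n^{-1}\log\PP_n\big[\langle b,W_n-z'\rangle\geq\delta\big]
\leq\Gamma(w+\eta b)-\Gamma(w)-\eta\langle b,z'\rangle-\eta\delta .
\]
The right-hand side is negative for small $\eta$, because $z'=\nabla\Gamma(w)$.
Hence $\PP_n[W_n\in N]\to1$. Bounding the density on the event $\{W_n\in N\}$,
we get
\[
\PP[W_n\in U]\geq
\exp\Big(-\nu_n\big[I(z)+\delta\sqrt k\,\|w\|+o(1)\big]\Big)\,\PP_n[W_n\in N].
\]
Let $n\to\infty$, then $\delta\to0$, and optimize over $z$. \fin

\subsubsection{Proof of Lemma \ref{quot}}

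For $S\subset\R^q$, put $\widehat S=\{(st,t):s\in S,\ t\neq0\}$. The set
$\widehat U$ is open, and $(A_n,B_n)\in\widehat U$ implies $Q_n\in U$. This
gives the lower bound. The same remark for $U=\R^q\setminus V$ shows that
$Q_n\in V$ forces $(A_n,B_n)$ into the complement of $\widehat U$, which is the
closed set $\widehat V\cup(\R^q\times\{0\})$. The infimum of $I$ on this set is
$\min\{\inf_{\widehat V}I,\,I(\vec0,0)\}$. This gives the upper bound for
nonempty $V$, and the empty set is trivial. \fin

\subsection{Proof of Theorems \ref{ldp} and \ref{ldp2}}

Put $\Lambda_n(w)=(nh_n^d)^{-1}\log\E\exp(nh_n^d\langle w,Z_n\rangle)$, and
define $\tilde\Lambda_n$ from $\tilde Z_n$ in the same way.

\subsubsection{Proof of Theorem \ref{ldp}}

By independence, $\Lambda_n=L_{h_n}$. By Lemma \ref{one} (i) and Lemma \ref{ge},
$(Z_n)$ obeys an LDP with speed $(nh_n^d)$ and rate function $I_x$. Condition
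(C) is the hypothesis of Lemma \ref{quot}, whose conclusion for $Q_n=r_n(x)$ is
the theorem. \fin

\subsubsection{Proof of Theorem \ref{ldp2}}

Put $\theta_{n,i}=(h_n/h_i)^d$ for $i\leq n$. By independence,
\begin{equation}\label{average}
\tilde\Lambda_n(w)=\frac1n\sum_{i=1}^n\frac{L_{h_i}(\theta_{n,i}w)}{\theta_{n,i}} .
\end{equation}
The numbers $h_i$ and $\theta_{n,i}$ are bounded, by \eqref{rv}. The functions
$L_{h_i}$ vanish at $0$, and by Lemma \ref{one} (ii) they have a common
Lipschitz constant on each ball. So, for fixed $w$, the terms of \eqref{average}
are bounded uniformly in $n$ and $i$.

Now \eqref{average} is the integral over $\tau\in(0,1]$ of the term of index
$i=\lceil n\tau\rceil$. For this index, $h_i\to0$ and
$\theta_{n,i}\to\tau^{ad}$. By Lemma \ref{one} (i) and the Lipschitz bound, the
term tends to $\tau^{-ad}\Psi_x(\tau^{ad}w)$. Bounded convergence gives
$\tilde\Lambda_n(w)\to\tilde\Psi_{a,x}(w)$. The limit is finite and smooth, with
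gradient $\int_0^1\nabla\Psi_x(\tau^{ad}w)d\tau$. Lemmas \ref{ge} and \ref{quot}
complete the proof; only the latter uses (C'). \fin

\subsection{Proof of Theorems \ref{mdp} and \ref{mdp2}}

\subsubsection{Proof of Theorem \ref{mdp}}

Note that (A4) and (A5) ii) imply \eqref{band}. Put
\[
A_n=v_n\big(m_n(x)-r(x)g_n(x)\big),\qquad B_n=g_n(x),\qquad\nu_n=nh_n^d/v_n^2,
\]
so that $v_n(r_n(x)-r(x))=A_n/B_n$ when $B_n\neq0$.

The function $D=m-r(x)g$ vanishes at $x$. By Taylor's formula, (A5) i) and (A5)
iii),
\begin{equation}\label{bias}
\Big\|\int_{\R^d}K(z)D(x-hz)\,dz\Big\|\leq Ch^p\qquad(h>0).
\end{equation}
Hence $\|\E A_n\|\leq Cv_nh_n^p\to0$.

We know that $\Lambda_n\to\Psi_x$ pointwise, and that the derivatives of
$\Lambda_n$ of orders $1$, $2$ and $3$ are locally bounded uniformly in $n$. By
the Arzel\`a-Ascoli theorem, $\nabla\Lambda_n\to\nabla\Psi_x$ and
$\nabla^2\Lambda_n\to\nabla^2\Psi_x$ locally uniformly. Differentiation under
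the integral gives
\[
\nabla\Psi_x(0)=\big(m(x),g(x)\big),\qquad
\nabla^2\Psi_x(0)=\kappa\int_{\R^q}\bar y\,\bar y^Tf(x,y)\,dy .
\]
Since $\nabla\Lambda_n(0)=\E Z_n$, we have in particular $\E B_n\to g(x)$.

Fix $(u,v)$, and put $w=(u,-\langle u,r(x)\rangle)$ and $w_n=w+(\vec0,v/v_n)$.
Then $\langle u,A_n\rangle+vB_n=v_n\langle w_n,Z_n\rangle$. By Taylor's formula,
for some $\zeta_n$ on the segment from $0$ to $w_n/v_n$,
\begin{align*}
\nu_n^{-1}\log\E e^{\nu_n(\langle u,A_n\rangle+vB_n)}
&=v_n^2\Lambda_n(w_n/v_n)\\
&=\langle u,\E A_n\rangle+v\,\E B_n+\tfrac12w_n^T\nabla^2\Lambda_n(\zeta_n)w_n\\
&\longrightarrow v\,g(x)+\tfrac12\kappa\,g(x)\,u^T\Sigma_xu .
\end{align*}
By Lemma \ref{ge}, $(A_n,B_n)$ obeys an LDP with speed $(\nu_n)$ and rate
function
\[
I(\xi,t)=\frac{\xi^T\Sigma_x^{-1}\xi}{2\kappa\,g(x)}\ \ \mbox{if }t=g(x),\qquad
I(\xi,t)=\infty\ \ \mbox{otherwise.}
\]
As $g(x)>0$, the function $I(\cdot,0)$ is identically infinite, and Lemma
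\ref{quot} applies. In both of its bounds the infimum over $t$ equals
$I(sg(x),g(x))=G_x(s)$. This positive definite quadratic form is a good rate
function. \fin

\subsubsection{Proof of Theorem \ref{mdp2}}

Define $A_n$ and $B_n$ from $\tilde Z_n$. We have seen that
$\tilde\Lambda_n\to\tilde\Psi_{a,x}$. By \eqref{average}, a derivative of
$\tilde\Lambda_n$ of order $k\geq1$ is an average of derivatives of the
$L_{h_i}$ multiplied by $\theta_{n,i}^{k-1}$. It is therefore locally bounded
uniformly in $n$. By \eqref{psitilde},
\[
\nabla\tilde\Psi_{a,x}(0)=\nabla\Psi_x(0),\qquad
\nabla^2\tilde\Psi_{a,x}(0)=\frac{\nabla^2\Psi_x(0)}{1+ad}.
\]
So the preceding proof applies, with $\kappa/(1+ad)$ in place of $\kappa$, once
we know that $\E A_n\to0$.

By \eqref{bias}, $\|\E A_n\|\leq Cv_nn^{-1}\sum_{i\leq n}h_i^p$. If $ap<1$, use
\eqref{rv} with $(a+\varepsilon)p<1$: the bound is $O(v_nh_n^p)$, which tends to
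$0$ by (A5) ii). If $ap\geq1$, then \eqref{rv} with $\varepsilon=a/2$ gives
$h_i^p\leq Ci^{-1/2}$: the bound is $O(v_n/\sqrt n)$, which tends to $0$ by
(A4). \fin

\subsection{Proof of Propositions \ref{rate} and \ref{rate2} and of their corollaries}

The arguments of this section are those of \cite{MPT}, condensed. They are
included for completeness.

\subsubsection{Proof of Propositions \ref{rate} and \ref{rate2}}

Both $I_x$ and $\tilde I_{a,x}$ are convex, being conjugates, and good, by Lemma
\ref{ge} and Section 3.2. We use nothing else about them besides (C) or (C'), so
it is enough to treat $I_x$.

Let $\alpha<I_x(\vec0,0)$. By (C), the compact set $\{I_x\leq\alpha\}$ does not
meet $\R^q\times\{0\}$. Since $I_x$ is good, the infimum defining $J(s)$ is
attained. Hence
\[
\{J\leq\alpha\}=\{J^*\leq\alpha\}=\{\xi/t:\ I_x(\xi,t)\leq\alpha\},
\]
which is a continuous image of a compact set. Together with \eqref{J}, this
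proves (i), (ii) and (iv). For (iii), take $t\neq0$ with $I_x(st,t)<\infty$. By
convexity, for $0<\varepsilon<1$,
\[
J^*(s)\leq I_x(\varepsilon st,\varepsilon t)
\leq\varepsilon I_x(st,t)+(1-\varepsilon)I_x(\vec0,0).
\]
Letting $\varepsilon\to0$ gives $J^*(s)\leq I_x(\vec0,0)$, that is,
$J(s)=J^*(s)$. \fin

\subsubsection{Proof of Corollaries \ref{pos} and \ref{pos2}}

Let $K\geq0$ and put $\ell=g(x)\lambda(K>0)$, with $0\cdot\infty=0$. By monotone
convergence, $\Psi_x(u,v)$ decreases to $-\ell$ as $v\to-\infty$, for every $u$.
Therefore $I_x(\xi,0)=\ell+\sup_u\langle u,\xi\rangle$, which is $\ell$ for
$\xi=\vec0$ and infinite otherwise. The same holds for $\tilde I_{a,x}$, with
$\ell/(1-ad)$ in place of $\ell$. This proves (C) and (C'). When $\ell=\infty$,
part (ii) of the propositions turns Theorems \ref{ldp} and \ref{ldp2} into the
stated LDPs. \fin

\end{document}
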